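\documentclass[a4paper, 11pt, leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[textwidth=16.1cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\curl}{curl}
\let\div\relax\DeclareMathOperator{\div}{div}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
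\renewcommand{\d}{\mathrm{d}}
\renewcommand{\o}{\mathrm{o}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Cpot}{\mathrm{C}_{\mathrm{pot}}}
\newcommand{\nnu}{{\boldsymbol{\nu}}}
\newcommand{\ttau}{{\boldsymbol{\tau}}}
\newcommand{\Sz}{\mathscr{S}_0^{2\times 2}}

\title{Critical points in two-dimensional ferronematics:\\
A short proof of the energy estimates and compactness results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the compactness theorem of Canevari, Dipasquale and
Stroffolini for critical points of a two-dimensional ferronematic energy, with
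no additional assumptions. In complex notation, the potential is a sum of squares
and the magnetisation~$\M$ is an approximate square root of the
Landau--de~Gennes tensor~$\Q$. One step of Newton's method for this square root
gives both the energy bound and the compactness of~$\M$. One pointwise
inequality for~$\nabla\Q$ gives the logarithmic energy bound, the
$W^{1,p}$-bounds and the finiteness of the concentration set. Strong convergence
away from that set then follows from two linear estimates.
\end{abstract}

Energies of Ginzburg--Landau type concentrate in codimension two~\cite{BBH, BBO},
while energies of Allen--Cahn type concentrate in codimension
one~\cite{Modica, FonsecaTartar, Baldo}. Both phenomena occur in
\emph{ferronematics}, that is, nematic liquid crystals doped with magnetic
particles~\cite{Brochard}. In the planar model of~\cite{Bisht}, a configuration
consists of a map~$\Q$ from a domain $\Omega\subseteq\R^2$ to the space~$\Sz$ of
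symmetric trace-free $2\times2$ matrices, together with a magnetisation
$\M\colon\Omega\to\R^2$. Its energy in a set~$G\subseteq\Omega$ is
\begin{equation}\label{eq:F}
 \F_\eps(\Q,\,\M;\,G) := \int_G e_\eps\,\d x, \qquad
 e_\eps := \frac12\abs{\nabla\Q}^2 + \frac\eps2\abs{\nabla\M}^2
  + \frac{1}{\eps^2}f_\eps(\Q,\,\M),
\end{equation}
where
\begin{equation}\label{eq:f}
 f_\eps(\Q,\,\M) := \frac14\left(1-\abs{\Q}^2\right)^2
  + \frac\eps4\left(1-\abs{\M}^2\right)^2 - \eps\beta\,\Q\M\cdot\M + \kappa_\eps .
\end{equation}
The coupling constant~$\beta>0$ is fixed, and~$\kappa_\eps$ normalises the infimum
of~$f_\eps$ to zero. By a \emph{critical point} we mean a weak solution
$(\Q_\eps,\,\M_\eps)\in W^{1,2}(\Omega,\,\Sz)\times W^{1,2}(\Omega,\,\R^2)$ of
\begin{align}
 -\Delta\Q_\eps + \frac{1}{\eps^2}(\abs{\Q_\eps}^2-1)\Q_\eps
  - \frac\beta\eps\left(\M_\eps\otimes\M_\eps - \frac{\abs{\M_\eps}^2}{2}\I\right)
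  &= 0, \label{EL-Q}\\
 -\Delta\M_\eps + \frac{1}{\eps^2}(\abs{\M_\eps}^2-1)\M_\eps
  - \frac{2\beta}{\eps^2}\Q_\eps\M_\eps &= 0. \label{EL-M}
\end{align}

The behaviour of minimisers as~$\eps\to0$ was determined in~\cite{CMSW, CDS3}.
For arbitrary critical points with bounded potential energy, compactness was
established by Canevari, Dipasquale and Stroffolini~\cite{CDS1}. Their theorem
is the starting point for the study of the line defects in~\cite{CDS2, DT}.
As far as we know, the proof in~\cite{CDS1} is the only one available. Our
purpose is to give a simpler one. It uses no result
from~\cite{CMSW, CDS1, CDS2, CDS3, DT}, and none from Ginzburg--Landau or
Allen--Cahn theory.

\subsection*{Assumptions and setting of the problem}

Throughout, $\Omega\subseteq\R^2$ is bounded, simply connected and of class~$C^2$,
with outer unit normal~$\nnu$ and anticlockwise unit tangent~$\ttau$. The
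boundary data are of class~$C^1$ and independent of~$\eps$. On~$\partial\Omega$
we impose either the Dirichlet conditions
\begin{equation}\label{bc}
 \Q_\eps = \Q_\bd = \sqrt2\left(\frac{\M_\bd\otimes\M_\bd}{\sqrt2\beta+1}
  - \frac\I2\right), \qquad \M_\eps = \M_\bd, \qquad
 \abs{\M_\bd}^2 = \sqrt2\beta+1,
\end{equation}
or the mixed conditions
\begin{equation}\label{bcbis}
 \Q_\eps = \Q_\bd = \sqrt2\left(\n_\bd\otimes\n_\bd - \frac\I2\right),
 \qquad \partial_\nnu\M_\eps = 0 .
\end{equation}
In~\eqref{bcbis}, $\abs{\n_\bd}=1$ because~$\Q_\bd$ is trace-free. We also
suppose that
\begin{equation}\label{hp:pot}
 \frac{1}{\eps^2}\int_\Omega f_\eps(\Q_\eps,\,\M_\eps) \leq \Cpot
\end{equation}
with~$\Cpot$ independent of~$\eps$. Finally, we set
\[
 \mu_\eps := \frac{e_\eps}{\abs{\log\eps}}, \qquad
 \nu_\eps := \frac\eps2\abs{\nabla\M_\eps}^2
  + \frac{1}{\eps^2}f_\eps(\Q_\eps,\,\M_\eps), \qquad
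 j(\Q) := Q_{11}\nabla Q_{12} - Q_{12}\nabla Q_{11},
\]
where~$e_\eps$ is evaluated at~$(\Q_\eps,\,\M_\eps)$.

\subsubsection*{Convergence results: Theorem~\ref{mainthm}}

\begin{mainthm}[Canevari, Dipasquale, Stroffolini~\cite{CDS1}]\label{mainthm}
 Consider a sequence of critical points $(\Q_\eps,\,\M_\eps)$, with~$\eps\to0$,
 that satisfies~\eqref{hp:pot} and one of~\eqref{bc}, \eqref{bcbis}. There are
 maps~$\Q_\star$, $\M_\star$ and finite measures~$\mu_\star$, $\nu_\star$
 on~$\overline\Omega$ such that, along a subsequence:
 \begin{enumerate}[(i)]
  \item\label{i} $\Q_\eps\to\Q_\star$ in~$W^{1,p}(\Omega)$ for all~$p<2$, and
  $\M_\eps\to\M_\star$ in~$L^p(\Omega)$ for all~$p<+\infty$;
  \item\label{ii} $\div j(\Q_\star)=0$ in~$\mathscr{D}'(\Omega)$ and, almost
  everywhere in~$\Omega$,
  \begin{equation}\label{eq:wells}
   \abs{\Q_\star}=1, \qquad \abs{\M_\star}^2 = \sqrt2\beta+1, \qquad
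   \Q_\star = \sqrt2\left(\frac{\M_\star\otimes\M_\star}{\sqrt2\beta+1}
    - \frac\I2\right);
  \end{equation}
  \item\label{iii} $\mu_\eps\rightharpoonup^*\mu_\star$ and
  $\nu_\eps\rightharpoonup^*\nu_\star$ as measures on~$\overline\Omega$, hence
  also on~$\Omega$;
  \item\label{iv} the support of~$\mu_\star$ is a finite subset
  of~$\overline\Omega$;
  \item\label{v} $\Q_\eps\to\Q_\star$ in
  $W^{1,p}_\loc(\Omega\setminus\spt\mu_\star)$ for all~$p<+\infty$.
 \end{enumerate}
\end{mainthm}

\subsection*{Structure of the proof}

We regard~$\Q_\eps$ and~$\M_\eps$ as complex-valued functions~$q$ and~$m$, and
we put $\Lambda:=\sqrt2\beta+1$. The potential forces~$m^2$ to be close
to~$\Lambda q$. Through the equations, it also bounds~$\Delta q$ and~$\Delta m$
in~$L^2$, and hence~$\nabla q$ and~$\nabla m$ in~$L^4$. Three arguments build on
these bounds.

For the magnetisation, we use the polynomial
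\[
 \widetilde m := m - \frac{\bar m}{2\Lambda}\,(m^2-\Lambda q).
\]
This is Newton's iterate for the equation~$m^2=\Lambda q$, with~$1/m$ replaced
by~$\bar m/\Lambda$. Testing~\eqref{EL-M} against~$m-\widetilde m$ bounds the
energy of~$m$. Moreover, $\widetilde m$ is bounded in~$W^{1,1}(\Omega)$, so
compactness comes from Rellich's theorem. This replaces the analysis of the
moving wells, the change of variables to an eigenframe of~$\Q_\eps$ and the
vectorial Allen--Cahn compactness theorem used in~\cite{CDS1}.

For the nematic component, we show that
\[
 \abs{\nabla q(x)} \leq C\sum_{a\in Z_\eps}\frac{1}{\eps+\abs{x-a}} + E_\eps(x),
\]
where~$Z_\eps$ has bounded cardinality and~$E_\eps$ is bounded in~$L^2(\Omega)$.
All global bounds on~$q$, as well as~\ref{iv}, can be read off from this
inequality. We need neither Trudinger's inequality nor an extension of the
solutions across~$\partial\Omega$.

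Away from~$\spt\mu_\star$, we estimate the phase and the modulus of~$q$ once
each, directly in~$L^p$. In~\cite{CDS1}, this part goes through local
$W^{1,2}$-bounds, then~$W^{1,p}$-bounds, then the convergence of the modulus and
of the three terms of a Hodge decomposition.

Several ingredients are borrowed. Covering the vortex cores by boundedly many
discs, decomposing the current of~$q$, and deducing clearing-out from the
Pohozaev identity are standard in Ginzburg--Landau
theory~\cite{BBH, Struwe, BBO}; the~$L^4$ interpolation appears in~\cite{BBH0}.
The maximum principle and the conservation law~\eqref{eq:conservation} are
from~\cite{CMSW, CDS1}. The map~$\widetilde m$ is a polynomial substitute for the
truncated projection onto the wells in~\cite[Section~2.3]{CDS1}, and its
$W^{1,1}$-bound is a version of the Modica--Mortola trick~\cite{Modica}. The
phase estimate is a perturbation argument in the manner of Meyers~\cite{Meyers}.
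The idea of shifting the modulus by a term of order~$\eps$ comes
from~\cite[Lemma~3.7]{CDS1}.

\subsection*{Plan of the paper}
Section~\ref{sect:prelim} rewrites the problem in complex form and derives the
basic bounds. The two main estimates are in Section~\ref{sect:estimates}, and
the convergence results in Section~\ref{sect:compactness}.
Section~\ref{sect:main} concludes the proof of Theorem~\ref{mainthm}.

\begin{notation}
We write~$\norm{\cdot}_p$ for the norm of~$L^p(\Omega)$, and~$X\lesssim Y$ for
$X\leq CY$ with~$C$ independent of~$\eps$. The constant may depend on~$\Omega$,
$\beta$, $\Cpot$, the boundary data, and any exponent, set or cut-off function
that has been fixed. The parameter~$\eps$ is always small, and we often omit it
from subscripts. Subsequences keep the same label. For complex numbers,
$z_1\cdot z_2:=\Re(\bar z_1z_2)$.
\end{notation}

\numberwithin{equation}{section}

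\section{Preliminary estimates}\label{sect:prelim}

Besides the usual embedding, trace and Poincar\'e inequalities and interior
elliptic regularity, we use the following classical facts. Here~$2\leq p<+\infty$.
\begin{enumerate}[(F1)]
 \item If~$v\in W^{1,2}(\Omega)$ solves $\Delta v=F\in L^p(\Omega)$ weakly, with
 homogeneous Dirichlet or Neumann conditions, then
 $\norm{v}_{W^{2,p}(\Omega)}\lesssim\norm{F}_p+\norm{v}_p$
 \cite[Chapter~2]{Grisvard}. The harmonic extension of a function
 in~$C^1(\partial\Omega)$ belongs to~$W^{1,p}(\Omega)$ \cite{JerisonKenig}.
 \item The Gagliardo--Nirenberg inequalities~\cite{Nirenberg}:
 $\norm{\nabla v}_{2p}^2\lesssim\norm{v}_\infty\norm{v}_{W^{2,p}(\Omega)}$ for
 $v\in W^{2,p}(\Omega)$, and
 $\norm{\nabla v}_p^2\lesssim\norm{v}_p\norm{\Delta v}_p$ for
 $v\in C^\infty_{\mathrm c}(\Omega)$.
 \item If~$v$, $F$, $h$ are smooth, compactly supported in~$\Omega$, and
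 $\Delta v=\div F+h$, then $\norm{\nabla v}_p\lesssim\norm{F}_p+\norm{h}_2$.
 This is the Calder\'on--Zygmund inequality~\cite[Chapter~III]{Stein} for~$F$,
 and Young's convolution inequality for~$h$.
 \item A conformal map of~$\Omega$ onto the unit disc extends to a
 $C^1$-diffeomorphism between the closures~\cite[Theorem~3.5]{Pommerenke}.
\end{enumerate}

\subsection{$\Q$-tensors as complex numbers}

The maps $\Q\mapsto q:=\sqrt2(Q_{11}+iQ_{12})$ and $\M\mapsto m:=M_1+iM_2$ are
linear isometries onto~$\C$. They send $\M\otimes\M-\frac12\abs{\M}^2\I$
to~$m^2/\sqrt2$, and~$\Q\M$ to~$q\bar m/\sqrt2$. We set $b:=\beta/\sqrt2$, so
that~$\Lambda=1+2b$, and
\[
 s := 1-\abs{q}^2, \qquad t := \abs{m}^2-\Lambda, \qquad
 w := m^2-\Lambda q, \qquad W := \abs{t}+\abs{w}.
\]
The relations~\eqref{eq:wells} say that~$s=t=w=0$. On~$\partial\Omega$ we always
have~$s=0$, and we have~$w=0$ in the Dirichlet case. For a complex-valued map~$v$,
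we write $j(v):=\Im(\bar v\nabla v)$. Thus $j(q)=2j(\Q)$.

\subsection{The potential as a sum of squares}

\begin{lemma}\label{lemma:f}
 For all~$(q,\,m)\in\C^2$, there holds $s^2+\eps W^2\lesssim f_\eps+\eps^2$.
\end{lemma}
\begin{proof}
 Since $\abs{w}^2=\abs{m}^4-2\Lambda\,q\cdot m^2+\Lambda^2(1-s)$ and
 $\beta\,\Q\M\cdot\M=b\,q\cdot m^2$, expanding the squares gives
 \[
  f_\eps = \frac14\left(s+\eps b\Lambda\right)^2
   + \frac{\eps}{4\Lambda}\left(t^2+2b\abs{w}^2\right) + c_\eps
 \]
 for a constant~$c_\eps$. As~$f_\eps\geq0$ at $(q,\,m)=(1,\,\sqrt\Lambda)$, we
 have $c_\eps\geq-(\eps b\Lambda)^2/4$. The lemma follows.
\end{proof}

\subsection{First consequences of the equations}

From now on, $(q,\,m)$ corresponds to a critical point as in
Theorem~\ref{mainthm}. Equations~\eqref{EL-Q} and~\eqref{EL-M} become
\begin{align}
 -\Delta q &= \frac{s\,q}{\eps^2} + \frac b\eps\,m^2
  = \frac{(s+\eps b\Lambda)\,q}{\eps^2} + \frac b\eps\,w, \label{eq:q}\\
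 \eps^2\Delta m &= (\abs{m}^2-1)\,m - 2b\,q\bar m
  = \frac{t\,m+2b\,\bar m w}{\Lambda}. \label{eq:m}
\end{align}
The right-hand sides lie in~$L^p(\Omega)$ for all finite~$p$. By~(F1), $q$
and~$m$ belong to~$W^{1,p}(\Omega)$ for all finite~$p$, so they are continuous
on~$\overline\Omega$. They are smooth in~$\Omega$. The equations give
$\Im(\bar q\Delta q)=-b\eps^{-1}\Im(\bar qm^2)$ and
$\Im(\bar m\Delta m)=2b\eps^{-2}\Im(\bar qm^2)$. Hence
\begin{equation}\label{eq:conservation}
 \div\left(j(q)+\frac\eps2\,j(m)\right)=0 \qquad\text{in }\Omega.
\end{equation}

\paragraph*{The maximum principle.}

\begin{lemma}\label{lemma:max}
 There holds $\norm{q}_\infty+\norm{m}_\infty\lesssim1$.
\end{lemma}
\begin{proof}
 Let $A:=\max_{\overline\Omega}\abs{q}\geq1$ and
 $\chi:=(\abs{m}^2-1-2bA)_+$. In the Dirichlet case~$\chi$ vanishes
 on~$\partial\Omega$, so in both cases we may test~\eqref{eq:m}
 against~$\chi m$. This yields
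 \[
  \eps^2\int_\Omega\left(\chi\abs{\nabla m}^2+\frac12\abs{\nabla\chi}^2\right)
  +\int_\Omega\chi^2\abs{m}^2\leq0 .
 \]
 Therefore~$\chi=0$, that is, $\abs{m}^2\leq1+2bA$. If~$A>1$, then~$\abs{q}$
 attains its maximum at an interior point, where $q\cdot\Delta q\leq0$.
 There, \eqref{eq:q} gives $(A^2-1)A\leq\eps b(1+2bA)$, so~$A\lesssim1$.
\end{proof}

This lemma is used below without further mention.

\paragraph*{Interpolation bounds.}

\begin{lemma}\label{lemma:interp}
 We have
 \begin{gather}
  \norm{s}_2\lesssim\eps, \qquad \norm{W}_2\lesssim\eps^{1/2}, \qquad
  \norm{\Delta q}_2\lesssim\eps^{-1}, \qquad
  \norm{\Delta m}_2\lesssim\eps^{-3/2}, \label{eq:L2}\\
  \norm{\nabla q}_4\lesssim\eps^{-1/2}, \qquad
  \norm{\nabla m}_4\lesssim\eps^{-3/4}, \label{eq:L4}\\
  \int_\Omega\left(\abs{s}\abs{\nabla q}^2+\abs{\nabla s}^2\right)\lesssim1.
  \label{eq:grad-s}
 \end{gather}
 Moreover, for every~$p<+\infty$,
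 \begin{equation}\label{eq:small}
  \norm{s}_p+\norm{W}_p+\eps\norm{\nabla q}_p+\eps\norm{\nabla m}_p\to0
  \qquad\text{as }\eps\to0 .
 \end{equation}
\end{lemma}
\begin{proof}
 The bounds on~$s$ and~$W$ in~\eqref{eq:L2} follow from Lemma~\ref{lemma:f}
 and~\eqref{hp:pot}. Being uniformly bounded, $s$ and~$W$ then tend to zero in
 every~$L^p$ with~$p<+\infty$. Equations~\eqref{eq:q} and~\eqref{eq:m} give
 \begin{equation}\label{eq:laplacians}
  \eps^2\abs{\Delta q}\lesssim\abs{s}+\eps, \qquad
  \eps^2\abs{\Delta m}\lesssim W,
 \end{equation}
 which completes~\eqref{eq:L2}. Now let~$v$ be~$q$ or~$m$. If~$v$ satisfies a
 Dirichlet condition, subtract from it the harmonic extension of the datum, which
 does not depend on~$\eps$. Then~(F1) and~(F2) show that
 \[
  \norm{\nabla v}_{2p}^2\lesssim1+\norm{\Delta v}_p
  \qquad\text{for }2\leq p<+\infty .
 \]
 For~$p=2$ this is~\eqref{eq:L4}. Together with~\eqref{eq:laplacians}, it also
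 gives~\eqref{eq:small}.

 Next, $\int_\Omega\abs{s}\abs{\nabla q}^2\leq\norm{s}_2\norm{\nabla q}_4^2\lesssim1$.
 Finally, $-\Delta s=2\abs{\nabla q}^2+2q\cdot\Delta q$ has~$L^2$-norm
 $\lesssim\eps^{-1}$, and~$s=0$ on~$\partial\Omega$. Thus
 $\norm{\nabla s}_2^2\leq\norm{s}_2\norm{\Delta s}_2\lesssim1$.
\end{proof}

\begin{remark}
 The bounds~\eqref{eq:L4} and~\eqref{eq:small} take the place of the usual
 estimate $\abs{\nabla q}+\abs{\nabla m}\lesssim\eps^{-1}$. They suit data that
 are merely~$C^1$, whose harmonic extension need not be Lipschitz.
\end{remark}

\paragraph*{The clearing-out lemma.}

\begin{lemma}\label{lemma:clearing}
 Uniformly in~$x\in\overline\Omega$, there holds
 \begin{equation}\label{eq:pointwise-s}
  s(x)^6\lesssim\frac{1}{\eps^2}\int_{\Omega\cap B(x,\,\eps)}s^2 .
 \end{equation}
 If~$B(x,\,R)\subseteq\Omega$ and~$\eps<R$, then, uniformly in~$x$ and~$R$,
 \begin{equation}\label{eq:clearing}
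  s(x)^6\lesssim\frac{1}{\log(R/\eps)}\int_{B(x,\,R)}e_\eps+\eps^2 .
 \end{equation}
\end{lemma}
\begin{proof}
 By~\eqref{eq:L4} and Morrey's inequality,
 $\abs{s(y)-s(x)}\leq C_0(\abs{x-y}/\eps)^{1/2}$ on~$\overline\Omega$, and we
 can take $C_0\geq\norm{s}_\infty$. Hence $\abs{s}\geq\abs{s(x)}/2$ on
 $\Omega\cap B(x,\,r)$ for $r:=\eps s(x)^2/(4C_0^2)\leq\eps$. The area of this
 set is at least a constant times~$r^2$, which proves~\eqref{eq:pointwise-s}.

 For~$\eps<r<R$, multiply~\eqref{EL-Q} by~$(y-x)\cdot\nabla\Q_\eps$
 and~\eqref{EL-M} by $\eps\,(y-x)\cdot\nabla\M_\eps$, add, and integrate
 over~$y\in B(x,\,r)$. We obtain the Pohozaev identity
 \[
  \frac{2}{\eps^2}\int_{B(x,\,r)}f_\eps
  = r\int_{\partial B(x,\,r)}\left(e_\eps-\abs{\partial_rq}^2
   -\eps\abs{\partial_rm}^2\right).
 \]
 As~$f_\eps\geq0$, it implies
 $2\eps^{-2}\int_{B(x,\,\eps)}f_\eps\leq r\int_{\partial B(x,\,r)}e_\eps$.
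 Dividing by~$r$ and integrating over~$(\eps,\,R)$, we find
 \[
  \frac{2\log(R/\eps)}{\eps^2}\int_{B(x,\,\eps)}f_\eps\leq\int_{B(x,\,R)}e_\eps .
 \]
 Now~\eqref{eq:clearing} follows from~\eqref{eq:pointwise-s} and
 Lemma~\ref{lemma:f}.
\end{proof}

\section{Estimates for~$\M_\eps$ and~$\Q_\eps$}\label{sect:estimates}

\subsection{A Newton step for~$\M_\eps$}

\begin{prop}\label{prop:m}
 Let $\widetilde m:=m-\bar mw/(2\Lambda)$. Then
 \[
  \eps\int_\Omega\abs{\nabla m}^2\lesssim1, \qquad
  \norm{m-\widetilde m}_2\lesssim\eps^{1/2}, \qquad
  \norm{\nabla\widetilde m}_1\lesssim1+\norm{\nabla q}_1 .
 \]
\end{prop}
\begin{proof}
 The second bound is immediate from~\eqref{eq:L2}. Since
 $\bar m\nabla w=2(\Lambda+t)\nabla m-\Lambda\bar m\nabla q$, we have
 \begin{equation}\label{eq:newton}
  \nabla\widetilde m=-\frac t\Lambda\nabla m-\frac{w}{2\Lambda}\nabla\bar m
   +\frac{\bar m}{2}\nabla q, \qquad\text{so}\qquad
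  \abs{\nabla\widetilde m}\lesssim W\abs{\nabla m}+\abs{\nabla q}.
 \end{equation}
 As $\norm{W}_4\lesssim\norm{W}_2^{1/2}\lesssim\eps^{1/4}$, the
 bounds~\eqref{eq:L4} give $\norm{\nabla\widetilde m}_2\lesssim\eps^{-1/2}$.
 In the Dirichlet case $m-\widetilde m=0$ on~$\partial\Omega$, and in the mixed
 case $\partial_\nnu m=0$. So we can integrate by parts with no boundary term
 and use~\eqref{eq:L2}:
 \[
  \norm{\nabla m}_2^2
  =-\int_\Omega\Delta m\cdot(m-\widetilde m)
   +\int_\Omega\nabla m\cdot\nabla\widetilde m
  \lesssim\eps^{-1}+\eps^{-1/2}\norm{\nabla m}_2 .
 \]
 This proves the first bound. The third follows from~\eqref{eq:newton}, because
 $\norm{W}_2\norm{\nabla m}_2\lesssim1$.
\end{proof}

\subsection{A pointwise bound for~$\nabla\Q_\eps$}

\begin{prop}\label{prop:q}
 There are a set~$Z_\eps\subseteq\{\abs{q}\leq1/2\}$ with~$\#Z_\eps\lesssim1$
 and a function~$E_\eps\geq0$ with $\norm{E_\eps}_2\lesssim1$ such that
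 \begin{equation}\label{eq:structure}
  \abs{\nabla q(x)}\lesssim\sum_{a\in Z_\eps}\frac{1}{\eps+\abs{x-a}}+E_\eps(x)
  \qquad\text{for a.e. }x\in\Omega .
 \end{equation}
\end{prop}
\begin{proof}
 Let $V:=j(q)+\frac\eps2j(m)$. From $\bar q\nabla q=-\frac12\nabla s+i\,j(q)$
 we get
 \[
  \abs{\nabla q}^2=\abs{j(q)}^2+\frac14\abs{\nabla s}^2+s\abs{\nabla q}^2 .
 \]
 By~\eqref{eq:grad-s} and~\eqref{eq:small}, it is enough to
 prove~\eqref{eq:structure} with~$V$ in place of~$\nabla q$.
 By~\eqref{eq:conservation}, and since~$\Omega$ is simply connected,
 $V=\nabla^\perp\psi:=(-\partial_2\psi,\,\partial_1\psi)$ for some
 $\psi\in W^{1,2}(\Omega)$. We will compare~$\psi$ with an explicit potential.

 \setcounter{step}{0}
 \begin{step}[The vortex cores]
  Let~$Z_\eps$ be a maximal subset of~$\{\abs{q}\leq1/2\}$ whose points are at
  mutual distance at least~$2\eps$. The discs~$B(a,\,\eps)$, $a\in Z_\eps$, are
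  disjoint and~$s(a)\geq3/4$. Thus~\eqref{eq:pointwise-s} and~\eqref{eq:L2} give
  $\#Z_\eps\lesssim\eps^{-2}\norm{s}_2^2\lesssim1$. By maximality, the
  discs~$B(a,\,2\eps)$ cover~$\{\abs{q}\leq1/2\}$. Define
  \[
   u:=\frac{q}{\max\{\abs{q},\,1/2\}}, \qquad g:=2\det\nabla u .
  \]
  We have~$\abs{u}=1$ on~$\{\abs{q}>1/2\}$, so~$g$ vanishes outside the
  discs~$B(a,\,2\eps)$. Moreover, $\abs{g}\lesssim\abs{\nabla q}^2$.
  By~\eqref{eq:L4} and the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:g}
   \norm{g}_2\lesssim\eps^{-1}, \qquad \norm{g}_1\lesssim1 .
  \end{equation}
  Since $j(u)=j(q)/\max\{\abs{q}^2,\,1/4\}$, we also have
  $\abs{j(q)-j(u)}\leq4\abs{s}\abs{j(q)}$. So~\eqref{eq:grad-s}
  and~\eqref{eq:small} yield
  \begin{equation}\label{eq:V-ju}
   \norm{V-j(u)}_2\lesssim1 .
  \end{equation}
  Finally, $\curl j(u)=g$ and~$u=q_\bd$ on~$\partial\Omega$. For
  $\eta\in C^1(\overline\Omega)$, Stokes' formula gives
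  \begin{equation}\label{eq:stokes}
   \int_\Omega j(u)\cdot\nabla^\perp\eta
   =-\int_\Omega g\,\eta+\int_{\partial\Omega}\gamma\,\eta, \qquad
   \gamma:=\Im(\bar q_\bd\,\partial_\ttau q_\bd).
  \end{equation}
  (To justify it, approximate~$u$ in~$W^{1,2}(\Omega)$ by maps
  in~$C^1(\overline\Omega)$ with the same trace.)
 \end{step}

 \begin{step}[The potential generated by~$g$]
  Let~$\Phi$ map~$\Omega$ conformally onto the unit disc, and set
  \[
   N(x,\,y):=\frac{1}{2\pi}\log\abs{\Phi(x)-\Phi(y)}
    +\frac{1}{2\pi}\log\abs{1-\Phi(x)\overline{\Phi(y)}}, \qquad
   \psi_0(x):=\int_\Omega N(x,\,y)\,g(y)\,\d y .
  \]
  For~$\xi$, $\omega$ in the unit disc, $\abs{1-\xi\bar\omega}\geq\abs{\xi-\omega}$.
  Hence~(F4) gives $\abs{\nabla_xN(x,\,y)}\lesssim\abs{x-y}^{-1}$, and so
  \[
   \abs{\nabla\psi_0(x)}\lesssim
   \int_{\abs{x-y}\leq\eps}\frac{\abs{g(y)}}{\abs{x-y}}\,\d y
   +\int_{\abs{x-y}>\eps}\frac{\abs{g(y)}}{\abs{x-y}}\,\d y .
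  \]
  The first term is the convolution of~$\abs{g}$ with a kernel of
  mass~$2\pi\eps$, so it is bounded in~$L^2(\Omega)$ by~\eqref{eq:g}. In the
  second, only points~$y\in B(a,\,2\eps)$ with~$a\in Z_\eps$ contribute, and for
  them $\eps+\abs{x-a}\leq4\abs{x-y}$. As~$\norm{g}_1\lesssim1$, we conclude
  that~$\nabla\psi_0$ satisfies a bound of the form~\eqref{eq:structure}. In
  particular, $\psi_0\in W^{1,2}(\Omega)$.
 \end{step}

 \begin{step}[Comparison of~$\psi$ and~$\psi_0$]
  On~$\abs{\xi}=1$, the radial derivative of
  $\xi\mapsto\log\abs{\xi-\omega}+\log\abs{1-\xi\bar\omega}$ is
  \[
   \Re\left(\frac{1}{1-\bar\xi\omega}+1-\frac{1}{1-\xi\bar\omega}\right)=1 .
  \]
  Therefore $\Delta N(\cdot,\,y)=\delta_y$ in~$\Omega$ and
  $\partial_\nnu N(\cdot,\,y)=\abs{\Phi'}/(2\pi)$ on~$\partial\Omega$. By Green's
  formula and Fubini's theorem,
  \[
   \int_\Omega\nabla\psi_0\cdot\nabla\eta
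   =-\int_\Omega g\,\eta+\int_{\partial\Omega}\gamma_0\,\eta, \qquad
   \gamma_0:=\frac{\abs{\Phi'}}{2\pi}\int_\Omega g ,
  \]
  for~$\eta\in C^1(\overline\Omega)$. We combine this with~\eqref{eq:stokes} and
  with $\nabla\psi\cdot\nabla\eta=V\cdot\nabla^\perp\eta$. The terms
  containing~$g\,\eta$ cancel:
  \[
   \int_\Omega\nabla(\psi-\psi_0)\cdot\nabla\eta
   =\int_\Omega(V-j(u))\cdot\nabla^\perp\eta
    +\int_{\partial\Omega}(\gamma-\gamma_0)\,\eta .
  \]
  By density, this holds for all~$\eta\in W^{1,2}(\Omega)$.
  By~\eqref{eq:g}, \eqref{eq:V-ju} and the trace inequality, the right-hand side
  is $\lesssim\norm{\eta}_{W^{1,2}(\Omega)}$. Take~$\eta$ to be~$\psi-\psi_0$
  minus its mean. Poincar\'e's inequality gives
  $\norm{\nabla(\psi-\psi_0)}_2\lesssim1$. Since $\abs{V}=\abs{\nabla\psi}$, the
  proposition follows from Step~2. \qedhere
 \end{step}
\end{proof}

\subsection{Summary of the energy estimates}

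\begin{corollary}\label{cor:energy}
 For any~$p\in[1,\,2)$ and~$\delta>0$, we have
 \[
  \int_\Omega\nu_\eps\lesssim1, \qquad
  \int_\Omega e_\eps\lesssim\abs{\log\eps}, \qquad
  \norm{\nabla q}_p+\norm{\nabla\widetilde m}_1\lesssim1, \qquad
  \int_{\Omega\setminus\bigcup_{a\in Z_\eps}B(a,\,\delta)}e_\eps\lesssim1 .
 \]
\end{corollary}
\begin{proof}
 Integrate powers of~\eqref{eq:structure}, then use Proposition~\ref{prop:m}
 and~\eqref{hp:pot}.
\end{proof}

\section{Compactness}\label{sect:compactness}

\subsection{Compactness in the whole domain}

\begin{prop}\label{prop:global}
 Along a subsequence, $q\rightharpoonup q_\star$ in~$W^{1,p}(\Omega)$ for
 all~$p<2$, while $q\to q_\star$ and $m\to m_\star$ in~$L^p(\Omega)$ for
 all~$p<+\infty$. Moreover, items~\ref{ii}, \ref{iii} and~\ref{iv} of
 Theorem~\ref{mainthm} hold.
\end{prop}
\begin{proof}
 By Corollary~\ref{cor:energy}, $q$ is bounded in~$W^{1,p}(\Omega)$ for~$p<2$
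 and~$\widetilde m$ is bounded in~$W^{1,1}(\Omega)$. Rellich's theorem gives a
 subsequence along which both converge in~$L^1(\Omega)$. The map~$m$ has the same
 limit as~$\widetilde m$, by Proposition~\ref{prop:m}. The uniform bounds then
 give the stated convergences.

 Since~$s$ and~$W$ tend to zero in~$L^2(\Omega)$, the limits
 satisfy~\eqref{eq:wells}. Furthermore, $j(q)\to j(q_\star)$ in distributions,
 and $\eps\,j(m)\to0$ in~$L^2(\Omega)$ by~\eqref{eq:small}.
 So~\eqref{eq:conservation} gives $\div j(q_\star)=0$, and~\ref{ii} is proved.

 The densities~$\mu_\eps$ and~$\nu_\eps$ are bounded in~$L^1(\Omega)$,
 so~\ref{iii} holds along a further subsequence. We may also assume
 that~$\#Z_\eps$ is constant and that the points of~$Z_\eps$ converge to points
 $a_1,\,\ldots,\,a_k\in\overline\Omega$ (possibly~$k=0$). By the last bound in
 Corollary~\ref{cor:energy}, $\mu_\eps(K)\to0$ for every compact
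 $K\subseteq\overline\Omega\setminus\{a_1,\,\ldots,\,a_k\}$. Hence
 $\spt\mu_\star\subseteq\{a_1,\,\ldots,\,a_k\}$, which is~\ref{iv}.
\end{proof}

\subsection{Strong convergence away from~$\spt\mu_\star$}

\begin{prop}\label{prop:local}
 Along the subsequence of Proposition~\ref{prop:global}, $q\to q_\star$ in
 $W^{1,p}_\loc(\Omega\setminus\spt\mu_\star)$ for all~$p<+\infty$.
\end{prop}
\begin{proof}
 Fix an open disc~$B$ with $\overline B\subseteq\Omega\setminus\spt\mu_\star$.
 It suffices to prove convergence in~$W^{1,p}_\loc(B)$ for~$p\geq2$. Since the
 limit is already identified, we are free to pass to subsequences. In this proof,
 norms are taken over~$B$, and~$\zeta\in C^\infty_{\mathrm c}(B)$ is an arbitrary
 cut-off function.

 \setcounter{step}{0}
 \begin{step}[Polar coordinates]
  Let~$K_r$ denote the closed $r$-neighbourhood of~$B$, and choose~$R>0$ such
  that $K_{2R}\subseteq\Omega\setminus\spt\mu_\star$.
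  Then~$\mu_\eps(K_{2R})\to0$, and~\eqref{eq:clearing} gives
  \begin{equation}\label{eq:uniform}
   \sup_{K_R}s^6\lesssim
   \frac{\abs{\log\eps}}{\log(R/\eps)}\,\mu_\eps(K_{2R})+\eps^2\to0 .
  \end{equation}
  In particular, $\abs{q}>1/2$ on~$K_R$ for small~$\eps$, so~$Z_\eps$ does not
  meet~$K_R$. By~\eqref{eq:structure}, $\norm{\nabla q}_2\lesssim1$. We can write
  $q=\rho e^{i\varphi}$ in~$B$, with~$\rho=\abs{q}$ and~$\varphi$ smooth, and with
  the mean of~$\varphi$ in~$[0,\,2\pi)$. Then~$\varphi$ is bounded
  in~$W^{1,2}(B)$. Along a subsequence, $\varphi\to\varphi_\star$ in~$L^p(B)$ for
  all~$p<+\infty$, and $q_\star=e^{i\varphi_\star}$.
 \end{step}

 \begin{step}[Convergence of the phase]
  Since $j(q)=(1-s)\nabla\varphi$, the conservation law~\eqref{eq:conservation}
  reads
  \[
   \Delta\varphi=\div G, \qquad G:=s\,\nabla\varphi-\frac\eps2\,j(m).
  \]
  By~\eqref{eq:uniform} and~\eqref{eq:small}, $\norm{G}_2\to0$. In particular,
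  $\varphi_\star$ is harmonic, hence smooth, in~$B$. Let
  $\theta:=\varphi-\varphi_\star$ and~$v:=\zeta\theta$. Then
  \begin{gather*}
   \Delta v=\div\left(\zeta G+2\theta\,\nabla\zeta\right)
    -G\cdot\nabla\zeta-\theta\,\Delta\zeta,\\
   \zeta G=s\,\nabla v+s\left(\zeta\,\nabla\varphi_\star-\theta\,\nabla\zeta\right)
    -\frac\eps2\,\zeta\,j(m).
  \end{gather*}
  Applying~(F3), we obtain
  \[
   \norm{\nabla v}_p\lesssim\norm{s}_\infty\left(\norm{\nabla v}_p+1\right)
    +\norm{\theta}_p+\eps\norm{\nabla m}_p+\norm{G}_2 .
  \]
  The quantity~$\norm{\nabla v}_p$ is finite and~$\norm{s}_\infty\to0$, so we can
  absorb it on the left. The remaining terms tend to zero. As~$\zeta$ is
  arbitrary,
  \begin{equation}\label{eq:phase}
   \nabla\varphi\to\nabla\varphi_\star \qquad
   \text{in }L^p_\loc(B)\text{ for all }p<+\infty .
  \end{equation}
 \end{step}

 \begin{step}[Convergence of the modulus]
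  Let $\rho_0:=(1+\eps b\Lambda)^{1/2}$, so that
  $s+\eps b\Lambda=\rho_0^2-\rho^2$. Multiplying~\eqref{eq:q} by~$e^{-i\varphi}$
  and taking real parts, we find
  \[
   -\Delta\rho+\frac{\alpha}{\eps^2}(\rho-\rho_0)
   =\frac b\eps\Re\left(e^{-i\varphi}w\right)-\rho\abs{\nabla\varphi}^2, \qquad
   \alpha:=\rho(\rho+\rho_0).
  \]
  By~\eqref{eq:uniform}, $1\leq\alpha\leq3$ in~$B$ for small~$\eps$. This time,
  let $v:=\zeta(\rho-\rho_0)$. It solves
  \[
   -\Delta v+\frac{\alpha}{\eps^2}v=F
   :=\zeta\left(\frac b\eps\Re\left(e^{-i\varphi}w\right)
    -\rho\abs{\nabla\varphi}^2\right)
    -2\nabla\zeta\cdot\nabla\rho-(\rho-\rho_0)\Delta\zeta .
  \]
  From~\eqref{eq:small}, and~\eqref{eq:phase} with exponent~$2p$, we get
  $\eps\norm{F}_p\to0$. Testing against~$\abs{v}^{p-2}v$ and discarding the
  non-negative gradient term gives $\norm{v}_p\leq\eps^2\norm{F}_p$. The equation
  then gives $\norm{\Delta v}_p\leq4\norm{F}_p$. By~(F2),
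  \[
   \norm{\nabla v}_p^2\lesssim\norm{v}_p\norm{\Delta v}_p
   \lesssim\eps^2\norm{F}_p^2\to0 .
  \]
  Thus~$\nabla\rho\to0$ in~$L^p_\loc(B)$ for all~$p<+\infty$. Together
  with~\eqref{eq:uniform} and~\eqref{eq:phase}, this shows that
  $\nabla q=e^{i\varphi}(\nabla\rho+i\rho\nabla\varphi)$ converges to
  $ie^{i\varphi_\star}\nabla\varphi_\star=\nabla q_\star$ in the same spaces.
  \qedhere
 \end{step}
\end{proof}

\begin{remark}
 The argument recovers two further facts from~\cite{CDS1}. First, $\M_\star$ has
 bounded variation in~$\Omega$, as it is the $L^1$-limit of the
 maps~$\widetilde m$. Second, Step~3 shows that~$\norm{v}_p=\o(\eps)$, so
 \[
  \frac{\abs{\Q_\eps}-1}{\eps}\to\frac{b\Lambda}{2}
  =\frac{\beta(\sqrt2\beta+1)}{2\sqrt2} \qquad
  \text{in }L^p_\loc(\Omega\setminus\spt\mu_\star)\text{ for all }p<+\infty .
 \]
\end{remark}

\section{Proof of Theorem~\ref{mainthm}}\label{sect:main}

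\begin{proof}[Proof of Theorem~\ref{mainthm}]
 Proposition~\ref{prop:global} gives~\ref{ii}, \ref{iii}, \ref{iv} and the
 convergence of~$\M_\eps$ in~\ref{i}. Proposition~\ref{prop:local} is~\ref{v}.
 Since~$\spt\mu_\star$ is finite, \ref{v} implies that
 $\nabla\Q_\eps\to\nabla\Q_\star$ in measure in~$\Omega$. Given~$p<2$, these
 gradients are bounded in~$L^r(\Omega)$ for some~$r\in(p,\,2)$, by
 Corollary~\ref{cor:energy}. By Vitali's theorem, they converge
 in~$L^p(\Omega)$. This completes the proof of~\ref{i}.
\end{proof}

\end{document}
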